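\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{defn}[definition]{Definition}{\bfseries}{}

\newcommand{\PDL}{\ensuremath{\mathsf{PDL}}}
\newcommand{\HPDL}{\ensuremath{\mathsf{HPDL}}}
\newcommand{\HPDLU}{\ensuremath{\mathsf{HPDL}^{\mathsf{U}}}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Nom}{\mathsf{Nom}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Voc}{\mathsf{Voc}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\safe}{\mathsf{safe}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sat}{\Vdash}
\newcommand{\twoexp}{\textsc{2Exptime}}
\renewcommand{\phi}{\varphi}

\title{Interpolant Existence for PDL with Nominals}
\author{Claude}
\date{Autonomous unpublished manuscript}
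\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hybrid \PDL\ adds to propositional dynamic logic names for individual states.
Unlike \PDL, it lacks the Craig Interpolation Property.
We prove that it is decidable, and \twoexp-complete, whether two given formulas
have an interpolant. This holds both with and without the universal program.
It follows that the existence of explicit definitions is decidable too.

The usual test for interpolant existence, by way of bisimilar models, is
incorrect for this logic. We replace it with a quantitative criterion, obtained
from the focusing idea behind the recent interpolation proofs for \PDL\ and
Converse \PDL. The criterion is decided by solving infinite games.
\end{abstract}

\section{Introduction}

Fischer \& Ladner~\cite{FL79} designed propositional dynamic logic (\PDL) as a
modal language whose modalities are indexed by regular programs.
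Passy \& Tinchev~\cite{PT91} enriched it with \emph{nominals}, atomic formulas
that hold at exactly one state, and with a \emph{universal program} $\U$ that
connects any two states. We write \HPDL\ for \PDL\ with nominals, and \HPDLU\ for
the language that has $\U$ as well.

In knowledge representation these languages appear as the description logic
$\mathcal{ALCO}$ with regular role expressions. There, nominals name individuals
and the universal program expresses ontologies. Neither addition makes reasoning
harder: satisfiability remains \textsc{Exptime}-complete~\cite{SV01}.

Interpolation is more fragile. An \emph{interpolant} for $\phi$ and $\psi$ is a
formula $\theta$, built from the symbols they share, such that
$\phi\models\theta$ and $\theta\models\psi$. In \PDL\ and in Converse \PDL\ every
valid implication has one~\cite{Bor25,KTV25}. With a single nominal $i$ this
fails: $i\land\dia{a}i$ entails $p\to\dia{a}p$, but an interpolant would have to
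distinguish an $a$-loop from an $a$-cycle of length two. Already for basic hybrid
logic, restoring interpolation takes the expressive power of an undecidable
language~\cite{tC05}. One therefore asks for an algorithm that decides, for a
\emph{given} pair of formulas, whether an interpolant exists. For modal logics
with nominals but without iteration, Artale et al.~\cite{AJMOW23} gave such an
algorithm. In the presence of iteration the problem has, to our knowledge, been
open.

We settle it: interpolant existence is \twoexp-complete for both \HPDL\ and
\HPDLU. So iteration does not raise the complexity beyond that of basic modal
logic with nominals and $\U$. The same upper bound holds for the existence of
explicit definitions.

The algorithm of~\cite{AJMOW23} rests on the fact that $\phi$ and $\psi$ have no
interpolant iff $\phi$ and $\neg\psi$ have models that are bisimilar in the shared
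vocabulary. We show that this is false for \HPDL\ (Proposition~\ref{p:example}).
Our replacement starts from an idea of Borzechowski~\cite{Bor88}, in the form
given to it by Kloibhofer, Trucco Dalmas \& Venema~\cite{KTV25}. To interpolate
across the cycles of a proof, they follow only the component that is in focus,
and let the other component contribute tests made of interpolants found earlier.
The resulting equations are linear, and so a program solves them.

We too put one type in focus, and record a path that fulfils one of its
eventualities. The states of the path are labelled by means of formulas found
earlier. Every type that these formulas cannot distinguish from the focused one
has to \emph{follow} the path. Failure to do so is a regular property of the
labels, and hence is expressed by a program. What is new is the effect of
nominals. When a follower visits a named state, all types that are
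indistinguishable from this state become followers, and these may recruit further
followers in their turn. In bisimilar models the recruitment can be carried
through to the end. We prove that for the absence of an interpolant it is
necessary and sufficient that it can be carried through to \emph{any prescribed
finite depth}, on paths that may depend on this depth. This is a boundedness
question, which we decide with a game.
\smallskip

\noindent\textit{Related work}
The nearest result is that of Artale et al.~\cite{AJMOW23}. We take from them the
use of sets of types (\emph{mosaics}) and the lower bound. Similar methods apply
to the guarded and two-variable fragments~\cite{JW21}. Jung, Ko{\l}odziejski \&
Wolter~\cite{JKW26} compute interpolants for hybrid modal logics and determine
their size, and Jung \& Ko{\l}odziejski~\cite{JK25} decide whether two
$\mu$-calculus formulas can be separated by a basic modal formula. In all of these
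papers the interpolants are free of recursion. For linear temporal logic,
interpolant existence reduces to first-order separation of regular
languages~\cite{KWZ25,PZ16}. From~\cite{Bor88,Bor25,KTV25} we use the idea
described above, but not the proof systems. The game in Section~\ref{s:decide} is
an adaptation of Boja\'nczyk's game for the limitedness of cost
automata~\cite{Boj15}.

\section{Hybrid PDL}

\subsection{Syntax}

\begin{defn}
Fix disjoint infinite sets $\Prop$, $\Nom$ and $\Act$ of \emph{propositions},
\emph{nominals} and \emph{atomic programs}. With $p\in\Prop$, $i\in\Nom$ and
$a\in\Act$, the \emph{formulas} and \emph{programs} of \HPDLU\ are generated by
\begin{align*}
\phi &::= \top \mid p \mid i \mid \neg\phi \mid \phi\land\phi \mid \dia{\alpha}\phi,\\
\alpha &::= a \mid \U \mid \alpha;\alpha \mid \alpha\cup\alpha \mid \alpha^* \mid \phi?.
\end{align*}
The language \HPDL\ consists of the formulas in which $\U$ does not occur.
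\end{defn}

The other Boolean connectives and $[\alpha]$ are abbreviations. Formulas inside
tests count as subformulas. A \emph{step} is an element of $\Act\cup\{\U\}$.
A \emph{vocabulary} is a finite set $\sigma$ of propositions, nominals and steps.
We write $\Voc(\phi)$ for the set of such symbols in $\phi$, and call $\phi$ a
\emph{$\sigma$-formula} if $\Voc(\phi)\subseteq\sigma$.

\subsection{Semantics}

\begin{defn}
A \emph{structure} $K$ consists of a nonempty set of states, a binary relation
$\to_a$ for each $a\in\Act$, and a valuation that assigns a set of states to each
proposition and nominal. The relation $\to_{\U}$ holds between any two states.
A \emph{model} is a structure in which every nominal is true at exactly one state.
\end{defn}

Truth, written $K,x\sat\phi$, is defined in all structures by the usual clauses
for \PDL. Consequence refers to models: $\phi\models\psi$ means that $\psi$ is true
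at every state of a model at which $\phi$ is true. A \emph{$\sigma$-bisimulation}
relates states that agree on the propositions and nominals in $\sigma$, and
satisfies the back and forth conditions for every step in $\sigma$. Related states
satisfy the same $\sigma$-formulas.

It will help to view programs as automata. For a \emph{diamond}
$\delta=\dia{\alpha}\chi$, read $\alpha;\chi?$ as a regular expression whose
letters are steps and tests. Fix a nondeterministic automaton $A_\delta$ for it,
with one initial state, no empty transitions, and a number of states linear in
the number of letter occurrences. Different diamonds get disjoint sets of states.
An \emph{execution} in a structure is a finite run of $A_\delta$ that follows a
$b$-edge when it reads a step $b$, and that stays at the current state, where
$\tau$ must hold, when it reads $\tau?$. Then $\delta$ is true at $x$ iff there is
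an accepting execution from $x$ and the initial state. By Kleene's theorem, each
state $q$ of $A_\delta$ has a $\Voc(\delta)$-formula $\hat q$ that holds at $x$ iff
there is an accepting execution from $x$ and $q$.

\begin{defn}
A \emph{$\sigma$-separator} of $\phi_1$ and $\phi_2$ is a $\sigma$-formula $\theta$
with $\phi_1\models\theta$ and $\phi_2\models\neg\theta$. An \emph{interpolant} for
$\phi$ and $\psi$ is a $\sigma$-separator of $\phi$ and $\neg\psi$, where
$\sigma=\Voc(\phi)\cap\Voc(\psi)$ in the case of \HPDL, and
$\sigma=(\Voc(\phi)\cap\Voc(\psi))\cup\{\U\}$ in the case of \HPDLU.
\end{defn}

Formulas that hold at $\sigma$-bisimilar states have no $\sigma$-separator. The
converse fails. With propositions $p,z$ and a nominal $i$, let $\chi(i,p)$ be
\[
i\land\dia{a^*}z\land[a^*]\bigl((z\to p)\land(p\to[a](i\lor\neg p))
\land(\neg p\to[a](i\lor p))\bigr).
\]

\begin{proposition}\label{p:example}
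Let $\sigma$ be $\{a,z\}$ or $\{a,z,\U\}$. The formulas $\chi(i,p)\land p$ and
$\chi(i',p')\land\neg p'$ do not hold at $\sigma$-bisimilar states of any two
models, and yet they have no $\sigma$-separator.
\end{proposition}

The proof is in Section~\ref{ss:example}.

\section{Certificates}\label{s:cert}

This section defines the objects that witness the absence of a separator.
Fix formulas $\phi_1,\phi_2$ of \HPDLU\ and a vocabulary $\sigma$. After adding
tautologies as conjuncts, we may assume that the propositions and nominals in
$\sigma$ occur in both formulas. Let $n$ be the total size of this input. We use
$d$ to range over the two \emph{sides} $1$ and $2$. A step is \emph{visible} if it
belongs to $\sigma\cap\Act$; in particular, $\U$ is never visible.

\subsection{Types}

\begin{defn}
A \emph{type of side $d$} is a set $t$ of subformulas of $\phi_d$ and of states of
the automata for the diamonds in $\phi_d$, tagged with $d$. For all these
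subformulas and automata we require:
\begin{enumerate}
\item $\top\in t$; $\neg\xi\in t$ iff $\xi\notin t$; and $\xi\land\xi'\in t$ iff
$\xi,\xi'\in t$;
\item a diamond $\delta$ is in $t$ iff the initial state of $A_\delta$ is;
\item $t$ contains all final states, and it contains $q$ whenever there is a
transition from $q$ to $q'$ on $\tau?$ with $\tau,q'\in t$.
\end{enumerate}
For a step $b$ we write $t\to_b t'$ if $t$ and $t'$ have the same side, and $q\in t$
whenever there is a transition from $q$ to some $q'\in t'$ on $b$.
A type is \emph{named} if it contains a nominal.
\end{defn}

Let $N=2^{O(n)}$ be an upper bound on both $n$ and the number of types. A state $x$
of a structure has a type $\tp(x)$ of side $d$, consisting of the subformulas true
at $x$ and the automaton states $q$ with $\hat q$ true at $x$. If $x\to_b y$, then
$\tp(x)\to_b\tp(y)$.

We say that a sequence $t_0b_1t_1\cdots b_\ell t_\ell$ of types and steps
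\emph{fulfils} the diamond $\delta$ if $A_\delta$ accepts a word
$w_0b_1w_1\cdots b_\ell w_\ell$ in which each $w_m$ is a sequence of tests $\tau?$
with $\tau\in t_m$.

\begin{lemma}[Truth Lemma]\label{l:truth}
Let every state $x$ of a structure $K$ carry a type $\lambda(x)$ of side $d$, whose
propositions and nominals are those of $\phi_d$ that are true at $x$. Assume that
$x\to_b y$ implies $\lambda(x)\to_b\lambda(y)$ for every step $b$, and that each
diamond in $\lambda(x)$ is fulfilled by the types along some path from $x$. Then
$K,x\sat\xi$ iff $\xi\in\lambda(x)$, for all subformulas $\xi$ of $\phi_d$.
\end{lemma}
\begin{proof}
We use induction on $\xi$; only the case of a diamond $\delta$ needs comment. If
$\delta\in\lambda(x)$, the inductive hypothesis turns a fulfilling path into an
accepting execution. Conversely, trace an accepting execution from $x$ backwards.
By the third condition on types, the assumption on edges and the inductive
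hypothesis, the current automaton state always belongs to the current type. So the
initial state is in $\lambda(x)$, and hence so is $\delta$.
\qed\end{proof}

\subsection{Followers and routes}

A mosaic is meant to collect the types of some states, in a model of $\phi_1$ and a
model of $\phi_2$, that look alike to $\sigma$-formulas.

\begin{defn}
A \emph{mosaic} is a nonempty set of types that agree on the propositions and
nominals in $\sigma$. If $\U\in\sigma$, it must contain types of both sides.
A \emph{base} is a set $\calX$ of mosaics such that:
\begin{itemize}
\item[B1.] $t\to_{\U}t'$ for all types $t,t'$ of the same side that occur in $\calX$;
\item[B2.] for each $d$, every nominal of $\phi_d$ belongs to exactly one type of
side $d$ that occurs in $\calX$, and this type lies in exactly one member of $\calX$;
\item[B3.] some member of $\calX$ contains, for each $d$, a type $t^d$ of side $d$
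with $\phi_d\in t^d$.
\end{itemize}
\end{defn}

The next definition is the central one.

\begin{defn}[Followers]\label{d:follow}
Let $X_0b_1X_1\cdots b_\ell X_\ell$ be a sequence of sets of types and steps. We
define the set $F^k_m$ of \emph{$k$-followers at position $m$} by induction on
$k\geq0$, and for fixed $k$ by downward induction on $m$. It consists of the types
$s\in X_m$ such that:
\begin{itemize}
\item[F1.] if $m<\ell$ and $b_{m+1}$ is visible, then $s\to_{b_{m+1}}s'$ for some
$s'\in F^k_{m+1}$;
\item[F2.] if $s$ is named and $k>0$, then $F^{k-1}_m=X_m$.
\end{itemize}
The position $m$ is \emph{$k$-full} if $F^k_m=X_m$.
\end{defn}

Condition (F1) says that $s$ can accompany the visible part of the sequence.
Condition (F2) describes recruitment. A named type is realised only once, so a path
that leaves it must be matched from every type in its mosaic. The index $k$ limits
how often we apply this reasoning.

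The same double induction shows that $F^{k+1}_m\subseteq F^k_m$. Note also that
$F^k_m$ depends only on the part of the sequence that starts at $X_m$ and ends just
before the next invisible step, or at $X_\ell$ if there is none.

\begin{defn}[Routes]
Let $\calX$ be a set of mosaics. A \emph{route over $\calX$} is a sequence
\[
(X_0,t_0)\,b_1\,(X_1,t_1)\cdots b_\ell\,(X_\ell,t_\ell)
\]
with $t_m\in X_m\in\calX$ and $t_{m-1}\to_{b_m}t_m$ throughout. We call the $t_m$
the types \emph{in focus}. The followers of a route are those of
$X_0b_1\cdots b_\ell X_\ell$. The route is \emph{$k$-good} if:
\begin{itemize}
\item[G1.] $F^k_0=X_0$;
\item[G2.] $t_m\in F^k_m$ for all $m$;
\item[G3.] in case $\U\in\sigma$, every $F^k_m$ contains types of both sides.
\end{itemize}
A \emph{demand} of $\calX$ is a triple $(X,t,\delta)$ with $t\in X\in\calX$ and
$\delta$ a diamond in $t$. The route \emph{meets} it if $X\subseteq X_0$, $t=t_0$,
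and $t_0b_1t_1\cdots b_\ell t_\ell$ fulfils $\delta$.
\end{defn}

\begin{defn}[Certificates]
A base $\calX$ is a \emph{$k$-certificate} if each of its demands is met by some
$k$-good route over $\calX$. It is a \emph{certificate} if it is a $k$-certificate
for every $k$.
\end{defn}

A $(k+1)$-good route is $k$-good, and there are only finitely many bases. So a
certificate exists as soon as there is a $k$-certificate for each $k$.

\section{Deciding the existence of certificates}\label{s:decide}

Call a demand \emph{sustainable over $\calX$} if for every $k$ it is met by a
$k$-good route over $\calX$. We first decide this property, and then search for a
certificate by elimination.

\subsection{The route game}

Fix a set $\calX$ of mosaics and a demand $(X,t,\delta)$. In the \emph{route game},
Builder spells out a route from right to left, while Refuter marks types that she
claims are not followers. The rounds are numbered $m=0,-1,-2,\dots$

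In round $m$ Builder picks $t_m\in X_m\in\calX$ and, if $m<0$, a step $b_{m+1}$ that
occurs in $\delta$. Refuter answers with a set $L_m\subseteq X_m$ and a partial
function $f_m$ from $L_m$ to $L_m$. Her answer is \emph{legal} if:
\begin{enumerate}
\item the domain of $f_m$ consists of named types and is disjoint from its range;
\item whenever $s\in L_m$ is outside the domain of $f_m$, we have $m<0$, the step
$b_{m+1}$ is visible, and every $s'\in X_{m+1}$ with $s\to_{b_{m+1}}s'$ lies in
$L_{m+1}$.
\end{enumerate}
Her answers determine a directed graph on the pairs $(m,s)$ with $s\in L_m$. If
$f_m(s)$ is defined, the only edge from $(m,s)$ leads to $(m,f_m(s))$; we call it a
\emph{jump}. Otherwise there is an edge to $(m+1,s')$ for each $s'\in L_{m+1}$ with
$s\to_{b_{m+1}}s'$. A path makes at most one jump in each round.

Refuter wins a play if all her answers are legal and the following hold:
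\begin{itemize}
\item[W1.] whenever $(X_m,t_m)\,b_{m+1}\cdots b_0\,(X_0,t_0)$ is a route that meets
the demand, it violates one of (G1)--(G3) when the set of followers at each position
$m'$ is replaced with $X_{m'}\setminus L_{m'}$;
\item[W2.] the graph has no path $\cdots\to v_2\to v_1\to v_0$ with infinitely many
jumps.
\end{itemize}

Legality and (W1) are checked by a deterministic safety automaton with
$2^{N^{O(1)}}$ states. It stores the last moves, the set of states of $A_\delta$
from which the part played so far can be accepted, and a few bits. The failure of
(W2) is recognised by a B\"uchi automaton with $O(N)$ states, which guesses the
path. Determinising the latter~\cite{Pit07} and taking the product, we obtain a
parity game with $2^{N^{O(1)}}$ positions and $O(N)$ priorities. Such a game can be
solved in time $2^{N^{O(1)}}$, and its winner has a positional
strategy~\cite{Zie98}. So if Refuter wins the route game, she can do so with finite
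memory.

\begin{lemma}\label{l:game}
Refuter has a winning strategy in the route game iff the demand is not sustainable
over $\calX$.
\end{lemma}
\begin{proof}
Suppose that no $k$-good route meets the demand. The sets $F^j_m$ depend only on
moves made up to round $m$, so Refuter can play $L_m:=X_m\setminus F^k_m$. This
secures (W1). For $s\in L_m$ let the \emph{rank} of $(m,s)$ be the least $j$ with
$s\notin F^j_m$; it is at most $k$.

Let $(m,s)$ have rank $j$. If $s$ violates (F1) for $j$, Refuter leaves $f_m(s)$
undefined. The second legality condition then holds for $s$, and the successors of
$(m,s)$ have rank at most $j$. Otherwise $s$ violates (F2), so $s$ is named and some
type in $X_m$ has rank below $j$. She lets $f_m(s)$ be a type of minimal rank in
$X_m$. By minimality that type does not violate (F2) at its own rank, so $f_m$ is
undefined on it. Her answers are thus legal. Ranks do not increase along edges, and
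they decrease along jumps. Hence no path has more than $k$ jumps, which gives (W2).

Conversely, suppose that Refuter has a winning strategy with $M$ memory states, and
put $k:=MN$. Let Builder play any route that meets the demand.

We claim that no path in the resulting graph has more than $k$ jumps. Otherwise some
path jumps at two vertices $(m',s)$ and $(m,s)$, with $m'<m$, such that the memory
state is the same after the rounds $m$ and $m'$. After round $m'$, let Builder repeat
his moves of the rounds $m-1,\dots,m'$ forever. Refuter then repeats her answers. The
piece of the path from $(m',s)$ to $(m,s)$ contains a jump, and its shifted copies
join up to a path that violates (W2). This proves the claim.

Next, if all paths from $(m,s)$ have at most $j$ jumps, then $s\notin F^j_m$. This
follows by induction on the length of a longest path from $(m,s)$. If $f_m(s)$ is
defined, then $j>0$ and $f_m(s)\notin F^{j-1}_m$, so $s$ violates (F2). If it is
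undefined, legality and the inductive hypothesis show that $s$ violates (F1).

Therefore $F^k_m\subseteq X_m\setminus L_m$ at all positions. The conditions
(G1)--(G3) are preserved when the sets of followers grow, so (W1) implies that the
route is not $k$-good.
\qed\end{proof}

\subsection{Elimination}

\begin{proposition}\label{p:decide}
The existence of a certificate can be decided in time $2^{2^{O(n)}}$.
\end{proposition}
\begin{proof}
We run through all pairs $(T,\calN)$ of the following kind. The set $T$ consists of
types, and $t\to_{\U}t'$ holds for all $t,t'\in T$ of the same side. The set $\calN$
consists of mosaics included in $T$, each containing a named type, and it satisfies
(B2). As $|\calN|\leq N$, there are $2^{N^{O(1)}}$ such pairs.

For each pair, start with the set $\calX$ that consists of $\calN$ and of all mosaics
included in $T$ that contain no named type. As long as some demand $(X,t,\delta)$ of
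$\calX$ is not sustainable over $\calX$, delete $X$. Accept if at the end
$\calN\subseteq\calX$ and (B3) holds. By Lemma~\ref{l:game} this takes time
$2^{N^{O(1)}}$.

An accepted set $\calX$ is a certificate. Conversely, given a certificate $\calX'$,
let $T:=\bigcup\calX'$ and let $\calN$ consist of the members of $\calX'$ that contain
a named type. Every route over $\calX'$ is a route over each superset of $\calX'$,
with the same followers. So no member of $\calX'$ is ever deleted, and the procedure
accepts.
\qed\end{proof}

\section{Interpolant existence}\label{s:main}

We can now state the result announced in the introduction.

\begin{theorem}[Interpolant Existence]\label{t:main}
For each of \HPDL\ and \HPDLU, deciding whether two formulas have an interpolant is
\twoexp-complete. More generally, given formulas $\phi_1,\phi_2$ of \HPDLU\ and a
vocabulary $\sigma$, one can decide in doubly exponential time whether they have a
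$\sigma$-separator.
\end{theorem}

When a separator exists we can also compute one, by enumerating the
$\sigma$-formulas and testing the two consequences. The theorem further covers the
definability problem associated with Beth's property.

\begin{corollary}[Explicit Definitions]
Given formulas $\gamma,\xi$ of \HPDLU\ and a vocabulary $\sigma$, one can decide in
doubly exponential time whether $\gamma\models\xi\leftrightarrow\theta$ for some
$\sigma$-formula $\theta$.
\end{corollary}
\begin{proof}
Such a $\theta$ is the same thing as a $\sigma$-separator of $\gamma\land\xi$ and
$\gamma\land\neg\xi$.
\qed\end{proof}

Taking $\gamma$ of the form $[\U]\gamma'$ gives definability under an ontology
$\gamma'$.

The lower bound in Theorem~\ref{t:main} is a reduction from~\cite{AJMOW23}, given in
Appendix~\ref{a:lower}. The upper bounds follow from Proposition~\ref{p:decide} and
the next theorem.

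\begin{theorem}\label{t:criterion}
The formulas $\phi_1$ and $\phi_2$ have no $\sigma$-separator iff there is a
certificate.
\end{theorem}

\section{Correctness of the criterion}

The two directions of Theorem~\ref{t:criterion} are Lemma~\ref{l:necessary} and
Lemma~\ref{l:sufficient}. In the first we turn routes into programs. In the second we
turn routes into models.

\subsection{Proof of first direction: inseparable formulas have a certificate}

Let $\Phi$ be a finite set of $\sigma$-formulas. An \emph{atom} of $\Phi$ is a
conjunction that contains each member of $\Phi$ either plain or negated.
A \emph{colouring over $\Phi$} is a map $c$ from the atoms of $\Phi$ to sets of types.
It colours each state $x$ of a structure with the value $c(x)$ of the atom true at
$x$.

\begin{lemma}\label{l:safe}
For every colouring $c$ over $\Phi$, type $s$ and number $j$ there is a
$\sigma$-formula $\safe^j_{s,c}$ with the following meaning. It is true at $x_0$ iff
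for every path $x_0a_1x_1\cdots a_\ell x_\ell$ of visible steps, with $\ell\geq0$, the
type $s$ is a $j$-follower at position $0$ of $c(x_0)a_1c(x_1)\cdots a_\ell c(x_\ell)$.
\end{lemma}
\begin{proof}
Consider the words $X_0a_1X_1\cdots a_\ell X_\ell$, with visible steps, for which
$s\notin F^j_0$. They form a regular language, since a finite automaton reading from
right to left can compute the tuples $(F^0_m,\dots,F^j_m)$. Take a regular expression
for this language. Replace each letter $X$ with the test for the disjunction of the
atoms of colour $X$, and the constants for the empty word and the empty language with
$\top?$ and $\bot?$. This gives a program $\beta$, and $[\beta]\bot$ is the required
formula.
\qed\end{proof}

\begin{lemma}\label{l:necessary}
If $\phi_1$ and $\phi_2$ have no $\sigma$-separator, then there is a certificate.
\end{lemma}
\begin{proof}
It suffices to find a $k$-certificate for an arbitrary $k$. We define finite sets
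$\Phi_0\subseteq\Phi_1\subseteq\cdots$ of $\sigma$-formulas. The set $\Phi_0$ consists
of the propositions and nominals in $\sigma$, and
\[
\Phi_{r+1}:=\Phi_r\cup\{\safe^j_{s,c}\mid j\leq k,\ s\text{ a type},\
c\text{ a colouring over }\Phi_r\}.
\]
Put $h:=2^N+N^2$. Let $\Phi$ be $\Phi_{h+1}$ together with, in case $\U\in\sigma$, the
formulas $\dia{\U}\eta$ for all atoms $\eta$ of $\Phi_{h+1}$.

The disjunction of those atoms of $\Phi$ that are satisfiable together with $\phi_1$
follows from $\phi_1$. It is not a separator, so one of these atoms is also satisfiable
together with $\phi_2$. Hence there are disjoint models $K_1,K_2$ and states $w_1,w_2$
that agree on $\Phi$, with $K_d,w_d\sat\phi_d$. For a state $v$ of $K_d$, we write
$\tp(v)$ for its type of side $d$, and call $v$ \emph{named} if this type is named.
A named state is the only state of its type.

For states $u,v$ of either model, write $u\sim_r v$ if they agree on $\Phi_r$, and put
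\[
X_r(v):=\{\tp(u)\mid u\sim_r v\}.
\]
If $\U\in\sigma$ and $r\leq h+1$, every $\sim_r$-class meets both models, because $w_1$
and $w_2$ agree on the formulas $\dia{\U}\eta$. So in all cases the sets $X_r(v)$ with
$r\leq h+1$ are mosaics.

Let $\calD_r$ be the family of all subsets of sets of the form $X_r(v)$. As $r$ grows,
$\calD_r$ and the sets $X_r(v)$ can only shrink. The family $\calD_r$ shrinks at most
$2^N$ times. There are at most $N$ named states $v$, and for each of them $X_r(v)$
shrinks at most $N$ times. We may therefore fix $r\leq h$ such that
\begin{equation}\label{e:stable}
\calD_r=\calD_{r+1}\qquad\text{and}\qquad
X_r(v)=X_{r+1}(v)\text{ for all named }v.
\end{equation}
Let $\calX$ be the set of all mosaics $X_r(v)$. It is a base. Condition (B1) holds as
types of the same side come from the same model. For (B2), note that if $X_r(v)$
contains the type of a named state $u$, then $u\sim_r v$ and so $X_r(v)=X_r(u)$. The
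mosaic $X_r(w_1)$ witnesses (B3).

\medskip\noindent\textit{Claim.}
Let $j\leq k$, let $u_0b_1u_1\cdots b_\ell u_\ell$ be a path in $K_1$ or $K_2$, and
compute followers in the sequence $X_r(u_0)b_1\cdots b_\ell X_r(u_\ell)$. Then
$X_{r+1}(u_m)\subseteq F^j_m$ for all $m$.

\medskip\noindent\textit{Proof of Claim.}
We use induction on $j$, for all paths at once. First we show, by downward induction on
$m$, that $\tp(u_m)\in F^j_m$. Condition (F1) is witnessed by $\tp(u_{m+1})$. For (F2),
let $u_m$ be named and $j>0$. By~\eqref{e:stable} and the hypothesis for $j-1$ we have
$X_r(u_m)=X_{r+1}(u_m)\subseteq F^{j-1}_m$, as required.

Let $c$ be the colouring over $\Phi_r$ that sends an atom to the set of types of the
states satisfying it. Thus $c(v)=X_r(v)$. Since the path was arbitrary, we have just
shown that every state $u$ satisfies $\safe^j_{\tp(u),c}$. This formula belongs to
$\Phi_{r+1}$. So if $u\sim_{r+1}u_m$, it is true at $u_m$ as well. Applied to the
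longest stretch of visible steps from $u_m$ on our path, it yields
$\tp(u)\in F^j_m$. This proves the Claim.

\medskip
Now let $(X,t,\delta)$ be a demand of $\calX$, and choose an inclusion-maximal
$X'\in\calX$ with $X\subseteq X'$. By~\eqref{e:stable} there is a state $v$ with
$X'\subseteq X_{r+1}(v)\subseteq X_r(v)$, and by maximality the three sets are equal.
As $t\in X'$, there is a state $u_0\sim_{r+1}v$ of type $t$. An accepting execution for
$\delta$ from $u_0$ gives a path $u_0b_1\cdots b_\ell u_\ell$. The pairs
$(X_r(u_m),\tp(u_m))$ along this path form a route that meets the demand.

We apply the Claim with $j=k$. Since $X_r(u_0)=X'=X_{r+1}(u_0)$, the route satisfies
(G1). Since $\tp(u_m)\in X_{r+1}(u_m)$, it satisfies (G2). And since each
$X_{r+1}(u_m)$ is a mosaic, it satisfies (G3). So $\calX$ is a $k$-certificate.
\qed\end{proof}

\subsection{Proof of second direction: a certificate excludes separators}

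By Proposition~\ref{p:example} we cannot hope to build bisimilar models from a
certificate. Instead, given a candidate separator $\theta$, we squeeze our models
between two structures that $\theta$ cannot tell apart.

\begin{lemma}[Squeezing]\label{l:squeeze}
For every $\sigma$-formula $\theta$ there is a finite set $\Psi$ of $\sigma$-formulas
with the following property. Let $G$ and $G'$ be structures with the same states and
valuation, such that every visible edge of $G'$ is an edge of $G$. Let $H$ be a set of
states such that:
\begin{itemize}
\item[S1.] $G$ and $G'$ agree on $\Psi$ at every state in $H$;
\item[S2.] for every visible edge $x\to_a y$ of $G$ that is missing from $G'$, there is
$g\in H$ such that $g\to_a y$ in $G$, and every $a$-successor of $g$ in $G'$ is an
$a$-successor of $x$ in $G'$.
\end{itemize}
Let $Z$ relate states of a structure $K$ to states of $G$, so that related states agree
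on the propositions and nominals in $\sigma$. Assume that for all $uZx$ and all steps
$b\in\sigma$:
\begin{itemize}
\item[S3.] if $u\to_b u'$ in $K$, then $x\to_b x'$ in $G$ for some $x'$ with $u'Zx'$;
\item[S4.] if $x\to_b x'$ in $G'$, then $u\to_b u'$ in $K$ for some $u'$ with $u'Zx'$.
\end{itemize}
Then $K,u\sat\theta$ iff $G,x\sat\theta$, whenever $uZx$.
\end{lemma}
\begin{proof}
Let $\Psi$ consist of the formulas $\dia{a}\hat q$, for $a$ visible and $q$ a state of
the automaton for some diamond in $\theta$. We show by induction on the subformulas
$\xi$ of $\theta$ that $G$ and $G'$ agree on $\xi$ at all states, and that $K,u$ and
$G,x$ agree on $\xi$ whenever $uZx$. Only the case of a diamond $\delta$ is not
immediate. The inductive hypothesis applies to all tests of $A_\delta$.

Every execution in $G'$ is an execution in $G$. Conversely, take an accepting execution
in $G$ from $x$ that is not one in $G'$. Let $x'\to_a y$ be its first edge that is
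missing from $G'$, and let $q$ be the automaton state reached by this edge. Choose $g$
as in (S2). Then $G,g\sat\dia{a}\hat q$, and so $G',g\sat\dia{a}\hat q$ by (S1). It
follows from (S2) that $G',x'\sat\dia{a}\hat q$. The execution up to $x'$ lies in $G'$,
so $G',x\sat\delta$.

Now let $uZx$. By (S3), an accepting execution from $u$ in $K$ is matched by one from
$x$ in $G$. If $G,x\sat\delta$, then $G',x\sat\delta$ by the previous paragraph, and by
(S4) an accepting execution from $x$ in $G'$ is matched by one from $u$ in $K$.
\qed\end{proof}

\begin{lemma}\label{l:sufficient}
If there is a certificate, then $\phi_1$ and $\phi_2$ have no $\sigma$-separator.
\end{lemma}
\begin{proof}
Let $\calX$ be a certificate and $\theta$ a $\sigma$-formula. Take $\Psi$ from
Lemma~\ref{l:squeeze}, and put $J:=2^{|\Psi|\cdot|\calX|}$. For each demand of $\calX$
choose a $J$-good route that meets it. Let $P$ be the disjoint union of the sets of
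positions of these routes, together with one new position $g_X$ for each $X\in\calX$.

A position $x$ has a mosaic $X(x)$ and sets of followers $F^k(x)$. If it is not the last
one of its route, it also has a next step and a next position $x^+$. We treat $g_X$ as
the only position of the sequence $X$. So it has no next step, and $F^k(g_X)=X$ for all
$k$.

\medskip\noindent\textit{The two bounding structures.}
For $0\leq k\leq J$ we define a structure $G_k$ on $P$. A proposition or nominal in
$\sigma$ is true at $x$ if it belongs to the types in $X(x)$. If the next step of a
position $y$ is a visible step $a$, then $G_k$ has an edge $x\to_a y^+$ for each $x$
such that
\[
x=y,\qquad\text{or}\qquad y\text{ is $k$-full and }X(x)\subseteq X(y).
\]
There are no other edges for atomic programs. As $k$ grows, $G_k$ only loses edges.

Let $H:=\{g_X\mid X\in\calX\}$. By the choice of $J$ there are $k<k'\leq J$ such that
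$G_k$ and $G_{k'}$ agree on $\Psi$ at all states in $H$. We fix these numbers, and put
$G:=G_k$ and $G':=G_{k'}$. Then (S1) holds. For (S2), an edge from $x$ that is in $G$
but not in $G'$ comes from the second clause, so $G$ also has it from $g:=g_{X(x)}$.
All edges from $g$ in $G'$ come from the second clause, so $G'$ also has them from $x$.

\medskip\noindent\textit{The structures $K_1$ and $K_2$.}
The states of $K_d$ are the pairs $(x,s)$ with $x\in P$ and $s\in F^{k+1}(x)$ of side
$d$. A proposition or nominal is true at $(x,s)$ if it belongs to $s$. For $a\in\Act$ we
put $(x,s)\to_a(y,s')$ if $s\to_a s'$ and, in case $a$ is visible, $x\to_a y$ in $G$.

We check that Lemma~\ref{l:truth} applies, with $\lambda(x,s):=s$. Its assumption on
edges holds by definition for atomic programs, and by (B1) for $\U$. Let $\delta$ be a
diamond in $s$, and consider the route chosen for the demand $(X(x),s,\delta)$. Write
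$y_0,\dots,y_\ell$ for its positions and $t_0,\dots,t_\ell$ for its types in focus. By
(G2) and $k+1\leq J$, the pairs $(y_m,t_m)$ are states of $K_d$. The sequence
\[
(x,s),\ (y_1,t_1),\ \dots,\ (y_\ell,t_\ell)
\]
is a path with the steps of the route. Indeed, if the first step is visible, its edge is
present in $G$ because $y_0$ is $k$-full by (G1) and $X(x)\subseteq X(y_0)$. Later
visible steps use the first clause in the definition of $G$. This path fulfils $\delta$.
Hence every state $(x,s)$ satisfies the formulas in $s$.

Next we apply Lemma~\ref{l:squeeze} to $K_d$ and the relation $Z$ that links $(x,s)$ to
$x$. Condition (S3) holds by construction. For (S4), consider first an edge
$x\to_a y^+$ of $G'$. Then $s\in F^{k+1}(y)$: either $x=y$, or $y$ is $k'$-full and
\[
s\in X(x)\subseteq X(y)=F^{k'}(y)\subseteq F^{k+1}(y).
\]
By (F1) there is $s'\in F^{k+1}(y^+)$ with $s\to_a s'$, and $(y^+,s')$ is the required
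successor. If $\U\in\sigma$, we also need a state of $K_d$ over every position. This is
provided by (G3), and for the positions $g_X$ by the definition of a mosaic. We conclude
that
\begin{equation}\label{e:agree}
K_d,(x,s)\sat\theta\quad\text{iff}\quad G,x\sat\theta.
\end{equation}

\medskip\noindent\textit{From structures to models.}
Let $(x,s)$ and $(y,s)$ be states of $K_d$ with the same named type $s$. By (B2) we have
$X(x)=X(y)$, and by (F2) both positions are $k$-full. So in $G$ the edges from $x$, and
likewise those from $y$, are exactly the ones given by the second clause. It follows that
$(x,s)$ and $(y,s)$ have the same successors in $K_d$ for every step. They also have the
same valuation. Identifying all states with the same named type is therefore a quotient
by a bisimulation, and it preserves the truth of all formulas.

By (B2), each nominal of $\phi_d$ belongs to exactly one type $s$ of side $d$ occurring
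in $\calX$, say $s\in X$. The pair $(g_X,s)$ is a state of $K_d$. So in the quotient this
nominal holds at exactly one state. The remaining nominals occur in neither $\phi_d$ nor
$\theta$, and we interpret them arbitrarily to obtain a model.

Finally, take $X\in\calX$ and $t^1,t^2\in X$ as in (B3). The image of $(g_X,t^d)$ in the
$d$-th model satisfies $\phi_d$, and by~\eqref{e:agree} the two images agree on $\theta$.
So $\theta$ is not a separator.
\qed\end{proof}

\subsection{Proof of Proposition~\ref{p:example}}\label{ss:example}

Suppose that $\chi(i,p)$ holds at a state $w$ of a model. A shortest $a$-path from $w$ to
a $z$-state does not return to $w$. Hence the value of $p$ alternates along it, and $p$
is true at its end. So the distance from $w$ to $z$ is even under the first formula of
the proposition, and odd under the second. Bisimilar states have the same distance to
$z$, which proves the first statement.

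For $\ell\geq1$ let $C_\ell$ be the model with states $0,\dots,\ell$ and $a$-edges
$m\to m-1$ (for $m>0$) and $m\to\ell$ (for all $m$). The proposition $z$ holds at $0$
only, $p$ and $p'$ hold at the even states, and $i,i'$ name $\ell$. The state $\ell$
satisfies the first formula if $\ell$ is even, and the second if $\ell$ is odd.

Given a $\sigma$-formula $\theta$, take $\Psi$ from Lemma~\ref{l:squeeze} and put
$J:=2^{|\Psi|+1}+1$. For $k<J$ let $G_k$ be the structure with states $0,\dots,J$, with
$z$ true at $0$ only, and with $a$-edges $m\to m-1$ (for $m>0$) and $m\to m'$ (for all
$m$ and all $m'\geq k$). Two of the structures $G_0,G_2,\dots,G_{J-1}$ agree on $\Psi$ at
$J$, say $G:=G_k$ and $G':=G_{k'}$ with $k+2\leq k'$. Then (S1) and (S2) hold with
$H:=\{J\}$.

Let $\ell\in\{k+1,k+2\}$. Let $Z$ link each state $m<\ell$ of $C_\ell$ to $m$, and link
$\ell$ to all $m\geq\ell$. Condition (S3) holds because in $G$ every state has an edge to
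$\ell-1$ and to $\ell$. For (S4), an edge of $G'$ either ends in a state $\geq\ell$, and
is matched by an edge to $\ell$, or it has the form $m\to m-1$ with $m\leq\ell$, and is
present in $C_\ell$. Both conditions hold for $\U$, as $Z$ is total and surjective. Thus
$C_\ell,\ell$ agrees with $G,J$ on $\theta$ for both values of $\ell$. One of these values
is even and the other odd, so $\theta$ is not a separator.\qed

\section{Conclusions}

Interpolant existence for \PDL\ with nominals is \twoexp-complete, with or without the
universal program, and the existence of explicit definitions is decidable within the same
bound. Bisimilar models do not account for all failures of interpolation in these logics,
but routes that are good to every finite depth do.

Our proof does not cover converse programs. In Lemma~\ref{l:sufficient} we give a position
the outgoing edges of other positions, and with converse this would also change what can
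be seen from the targets of these edges. We do not know whether interpolant existence is
decidable for Converse \PDL\ with nominals.

Two further questions remain. The formulas constructed in Lemma~\ref{l:necessary} give no
elementary bound on the size of interpolants, and it would be good to have an analogue of
the bounds in~\cite{JKW26}. Finally, Gattinger~\cite{Gat26} has shown that test-free \PDL\
lacks interpolation. Tests are essential in Lemma~\ref{l:safe}, so deciding the existence
of test-free interpolants seems to call for a different criterion.

\appendix

\section{Proofs related to Section~\ref{s:main}}\label{a:lower}

We prove the lower bound in Theorem~\ref{t:main}. Let $\calL$ be the fragment of \HPDL, or
of \HPDLU, in which every program is a single step. These two fragments are the description
logics $\mathcal{ALCO}$ and $\mathcal{ALCO}^u$. An \emph{instance} consists of
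$\calL$-formulas $\gamma,\xi_1,\xi_2$ and a vocabulary $\sigma$, which contains $\U$ exactly
when $\calL$ has $\U$. A \emph{$\gamma$-model} is a model in which $\gamma$ holds at all
states. The instance is \emph{positive} if there is a $\sigma$-formula $\theta$ of $\calL$
such that $\xi_1\to\theta$ and $\xi_2\to\neg\theta$ hold throughout every $\gamma$-model.

We use two facts from Artale et al.~\cite{AJMOW23}, where they are stated for interpolants
under ontologies. Both hold for either choice of $\calL$.
\begin{enumerate}
\item Deciding whether an instance is positive is \twoexp-hard.
\item If an instance is not positive, then some $\sigma$-bisimulation between two
$\gamma$-models links a state satisfying $\xi_1$ to a state satisfying $\xi_2$.
\end{enumerate}

Given an instance, we define a formula $\gamma^+$. For \HPDLU\ it is $[\U]\gamma$. For \HPDL\
it is
\[
[\pi^*]\gamma\land\bigwedge_i\dia{e}(i\land[\pi^*]\gamma).
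\]
Here $\pi$ is the union of the atomic programs in the instance, $i$ ranges over its nominals,
and $e$ is a fresh atomic program. We claim that the instance is positive iff
$\xi_1\land\gamma^+$ and $\xi_2\land\gamma^+$ have a $\sigma$-separator.

Suppose that $\theta$ witnesses positivity, and that $\xi_d\land\gamma^+$ holds at a state $w$
of a model. For \HPDLU, this model is a $\gamma$-model. For \HPDL, restrict it to the states
reachable by $\pi^*$ from $w$ or from a state named by a nominal of the instance, and
reinterpret all other nominals. The result is a $\gamma$-model, in which $\xi_d$ and $\theta$
have their old values at $w$. In both cases $\theta$ is true at $w$ if $d=1$ and false if
$d=2$. So $\theta$ is a separator.

If the instance is not positive, take the two $\gamma$-models given by the second fact, and
for \HPDL\ let $e$ connect any two states. Then $\gamma^+$ holds throughout both models. Thus
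$\xi_1\land\gamma^+$ and $\xi_2\land\gamma^+$ hold at $\sigma$-bisimilar states and have no
$\sigma$-separator. This proves the claim.

Finally, let $\phi$ be $\xi_1\land\gamma^+$. Let $\psi$ be the negation of
$\xi_2\land\gamma^+$, with every symbol outside $\sigma$ replaced by a fresh copy. Add
tautologies as conjuncts so that both formulas mention every symbol in $\sigma$. The
interpolants for $\phi$ and $\psi$ are then exactly the $\sigma$-separators in the claim. This
is a polynomial-time reduction to interpolant existence.\qed

\end{document}
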